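\documentclass[a4paper, 10pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linktocpage=true, linkcolor=magenta, citecolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}

\title[A short proof of a pointwise inequality]{A short proof of the Ng\^o--Nguyen--Phan inequality for a biharmonic equation with negative exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ng\^o, Nguyen, and Phan [\textit{Nonlinearity} \textbf{31} (2018) 5484--5499] proved, for an explicit range of positive constants $\alpha$ and $\beta$, the pointwise inequality
\[
\Delta u \geqslant \alpha u^{-1}|\nabla u|^2+\beta u^{-\frac{q-1}2}
\]
for those positive $C^4$-solutions of
\[
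\Delta^2u=-u^{-q}\quad\text{in }\R^n,\qquad n\geqslant 3,\quad q>1,
\]
which obey a growth condition at infinity. We give a short, self-contained proof for the same range of constants. It compares $\Delta u-\alpha u^{-1}|\nabla u|^2$ with $\beta u^{-(q-1)/2}$ by means of one linear operator and ends with a single minimization. The growth condition turns out to be unnecessary, which answers a question of the three authors.
\end{abstract}

\maketitle

\section{Introduction}

Entire solutions of nonlinear elliptic equations often satisfy pointwise inequalities of lower order than the equation itself. Modica's gradient bound \cite{Mod85} is the classical example, and such inequalities are a standard source of Liouville theorems and of geometric information.

For the fourth-order equation $\Delta^2u=u^p$ in $\R^n$ with $n\geqslant5$, Souplet's comparison between the two components of the Lane--Emden system \cite{Sou09} gives $-\Delta u\geqslant\sqrt{2/(p+1)}\,u^{(p+1)/2}$. Using an iteration of Moser type, Fazly, Wei, and Xu \cite{FWX15} showed that for bounded positive solutions the constant can be improved and the term $\frac2{n-4}u^{-1}|\nabla u|^2$ can be added on the right. Ng\^o and T.~Nguyen \cite{NN26} have recently removed the boundedness assumption.

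This paper concerns the equation with negative exponent
\begin{equation}\label{eqMain}
\Delta^2u=-u^{-q}
\end{equation}
in $\R^n$, where $n\geqslant3$ and $q>1$. When $n=3$ and $q=7$ it describes conformal metrics of constant $Q$-curvature, see \cite{CX09}. Guo and Wei \cite[Proposition 2.5]{GW14} proved that positive solutions of \eqref{eqMain} satisfy $\Delta u\geqslant\sqrt{2/(q-1)}\,u^{-(q-1)/2}$. The main theorem of Ng\^o, Nguyen, and Phan \cite[Theorem 1.1]{NNP18} improves the constant and adds a gradient term, provided that $u$ does not grow too fast. Our purpose is to give a simpler proof of that theorem, in the following stronger form.

\begin{theorem}\label{thmPointwise}
Let $n\geqslant3$ and $q>1$, and let $\alpha,\beta>0$ be such that
\begin{equation}\label{eqConditions}
\left\{
\begin{aligned}
\alpha&\leqslant\frac12,\\
\beta&\leqslant\sqrt{\frac2{q-1-4\alpha/n}},\\
q&\geqslant3\alpha+\sqrt{9\alpha^2+(1-2\alpha)(1+16\alpha/n)}.
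\end{aligned}
\right.
\end{equation}
Then every positive $C^4$-solution of \eqref{eqMain}, and more generally of $\Delta^2u\leqslant-u^{-q}$, in $\R^n$ satisfies
\begin{equation}\label{eqPointwise}
\Delta u\geqslant\alpha u^{-1}|\nabla u|^2+\beta u^{-\frac{q-1}2}\quad\text{in }\R^n.
\end{equation}
\end{theorem}

The conditions \eqref{eqConditions} are exactly those of \cite{NNP18}. There it is assumed in addition that $u(x)=O(|x|^2)$, or that $u(x)=o(|x|^{2/(1-\gamma)})$ for some $\gamma\in[0,1)$ subject to two further inequalities, and it is asked whether such an assumption is needed. Theorem~\ref{thmPointwise} covers both cases and shows that it is not. According to the introduction of \cite{NN26}, a weaker inequality without growth condition was obtained in a paper cited there as [CCR23]; we know that paper only through this account.

The proof in \cite{NNP18} has two steps. Let $w$ be the right-hand side of \eqref{eqPointwise} minus the left-hand side. First, $u\Delta w$ is bounded from below by a drift term plus a quadratic form in $w$, $u^{-1}|\nabla u|^2$, and $u^{-(q-1)/2}$, whose six coefficients are computed. Then a second differential inequality is derived for $u^{-\gamma}w$, and it is localized with cut-off functions. The weight $u^{-\gamma}$ is needed there even for solutions of quadratic growth.

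We keep the function $w$, but avoid expanding the quadratic form. Instead we apply one linear operator $L$ separately to
\[
z=\Delta u-\alpha u^{-1}|\nabla u|^2\quad\text{and}\quad b=\beta u^{-\frac{q-1}2}.
\]
The estimate for $Lz$ is Bochner's formula for $\sqrt u$ and involves neither $q$ nor $\beta$. The estimate for $Lb$ is the chain rule. The second step of \cite{NNP18} is replaced altogether. The mean value inequality shows that $u$ always grows at most quadratically, and it then suffices to look at a minimum point of $w^{-1/2}+\varepsilon\log(1+|x|^2)$. Thus the exponent $\gamma$ and its constraints, the weighted inequality, the cut-off functions, and the distinction of cases all disappear.

No result of the papers cited here is used in the proof, but several ideas are borrowed. Completing a square in the Hessian and estimating it by its trace comes from \cite{FWX15,NNP18}, and the inequality \eqref{eqLw} at which we arrive is that of \cite[Lemma 2.2]{NNP18}. The sign of $\Delta u$ is obtained by the usual spherical averaging, and is known from \cite[Lemma 4.1]{LY16}. The quadratic bound is an elementary consequence of this averaging; it appears in \cite[Corollary 4.3]{LY16} for radial solutions. Minimizing a penalized negative power of $w$ is a standard device connected with the Omori--Yau maximum principle \cite{Omo67,CY75}. Finally, Jiang, Li, and Wang \cite{JLW26} recently used Bochner's formula for $\sqrt u$ and the same logarithmic penalty, after a preliminary gradient bound, to prove $|\nabla u|^2\leqslant2u\Delta u$ for positive biharmonic functions on complete manifolds with nonnegative Ricci curvature.

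The choice $\alpha=1/2$ in Theorem~\ref{thmPointwise} gives \cite[Corollary 1.2]{NNP18} without its growth assumption.

\begin{corollary}\label{corHalf}
If $n\geqslant3$ and $q\geqslant3$, then every positive $C^4$-solution of \eqref{eqMain} in $\R^n$ satisfies
\[
\Delta u\geqslant\frac12\frac{|\nabla u|^2}u+\sqrt{\frac2{q-1-2/n}}\,u^{-\frac{q-1}2}.
\]
\end{corollary}

The same proof with $\beta=0$ does this for \cite[Corollary 1.3]{NNP18}, and uses only the sign of $\Delta^2u$.

\begin{corollary}\label{corGradient}
Every positive function $u\in C^4(\R^n)$ with $\Delta^2u\leqslant0$ satisfies
\[
\Delta u\geqslant\frac12\frac{|\nabla u|^2}u.
\]
\end{corollary}

In this class the constant $1/2$ is optimal, as $u=1+x_1^2$ shows. Theorem~\ref{thmPointwise} and Corollary~\ref{corGradient} are proved in Section~\ref{secProof}.

\tableofcontents

\section{Pointwise inequality for the biharmonic equation (\ref{eqMain}): Proof of Theorem~\ref{thmPointwise}}\label{secProof}

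Throughout this section, $u\in C^4(\R^n)$ is positive and $0<\alpha\leqslant1/2$. We write
\[
\delta=1-2\alpha\in[0,1),\qquad\kappa=\frac{2\alpha}n,\qquad A=\frac{|\nabla u|^2}u,\qquad z=\Delta u-\alpha A,
\]
and we introduce the linear operator
\[
Lf=u\Delta f+2\alpha\nabla u\cdot\nabla f-(\alpha+2\kappa\delta)Af.
\]
The first lemma holds whether or not $u$ solves an equation.

\begin{lemma}\label{lemBochner}
We have $Lz\leqslant u\Delta^2u-\kappa z^2$ in $\R^n$.
\end{lemma}

\begin{proof}
Let $\phi=\sqrt u$. Then $A=4|\nabla\phi|^2$ and $\Delta\phi=\phi^{-1}\big(z/2-\delta|\nabla\phi|^2\big)$. Differentiating the latter identity gives
\[
8\phi^2\nabla\phi\cdot\nabla\Delta\phi=2\nabla u\cdot\nabla z-Az-16\delta\phi\,\nabla^2\phi(\nabla\phi,\nabla\phi)+8\delta|\nabla\phi|^4.
\]
Hence Bochner's formula $\Delta A=8\|\nabla^2\phi\|^2+8\nabla\phi\cdot\nabla\Delta\phi$, where $\|\cdot\|$ is the Hilbert--Schmidt norm, becomes
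\[
u\Delta A=8\big\|\phi\nabla^2\phi-\delta\nabla\phi\otimes\nabla\phi\big\|^2+8\delta(1-\delta)|\nabla\phi|^4+2\nabla u\cdot\nabla z-Az.
\]
The matrix here has trace $(z-\delta A)/2$. Since $\|M\|^2\geqslant(\operatorname{tr}M)^2/n$, the first term on the right is at least $\frac2n(z^2-2\delta Az)$. The second term is nonnegative. Therefore
\[
u\Delta z=u\Delta^2u-\alpha u\Delta A\leqslant u\Delta^2u-\kappa(z^2-2\delta Az)-2\alpha\nabla u\cdot\nabla z+\alpha Az,
\]
which is the assertion.
\end{proof}

Next we show that quadratic growth is automatic.

\begin{lemma}\label{lemGrowth}
If $\Delta^2u\leqslant0$ in $\R^n$, then $u(x)\leqslant C(1+|x|^2)$ in $\R^n$ for some constant $C$.
\end{lemma}

\begin{proof}
Let $\bar u_x(r)$ be the mean of $u$ over $\partial B_r(x)$. Since $\Delta u$ is superharmonic, we have $r^{1-n}(r^{n-1}\bar u_x')'\leqslant\Delta u(x)$. Two integrations give
\begin{equation}\label{eqMean}
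0<\bar u_x(r)\leqslant u(x)+\frac{r^2}{2n}\Delta u(x).
\end{equation}
Letting $r\to\infty$ we find $\Delta u(x)\geqslant0$, so $u$ is subharmonic. For $r=|x|>0$ we have $B_r(x)\subset B_{2r}(0)$. Hence, using \eqref{eqMean} with center $0$,
\[
u(x)\leqslant\frac1{|B_r|}\int_{B_r(x)}u\leqslant\frac{2^n}{|B_{2r}|}\int_{B_{2r}(0)}u\leqslant2^n\Big(u(0)+\frac{2|x|^2}n\Delta u(0)\Big).\qedhere
\]
\end{proof}

This bound yields a maximum principle for $L$ which requires nothing of $w$ at infinity.

\begin{lemma}\label{lemMax}
Suppose that $\Delta^2u\leqslant0$ in $\R^n$. If $w\in C^2(\R^n)$ satisfies $Lw\geqslant\kappa w^2$ in $\Omega=\{w>0\}$, then $\Omega$ is empty.
\end{lemma}

\begin{proof}
In $\Omega$ put $g=w^{-1/2}$. As $2\nabla u\cdot\nabla w\leqslant Aw+u|\nabla w|^2/w$ and $\alpha\leqslant1/2$, we have
\begin{equation}\label{eqG}
\kappa\leqslant\frac{Lw}{w^2}\leqslant\frac u{w^2}\Big(\Delta w+\frac{|\nabla w|^2}{2w}\Big)=u\big(8|\nabla g|^2-2g\Delta g\big)\quad\text{in }\Omega.
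\end{equation}
Let $\ell=\log(1+|x|^2)$. Then $|\nabla\ell|^2\leqslant4/(1+|x|^2)$ and $\Delta\ell\leqslant2n/(1+|x|^2)$.

Suppose that $x_0\in\Omega$, and let $0<\varepsilon<1$. The function $g+\varepsilon\ell$ tends to $+\infty$ both at $\partial\Omega$ and at infinity, so it attains its minimum over $\Omega$. At a minimum point,
\[
g\leqslant m:=g(x_0)+\ell(x_0),\qquad\nabla g=-\varepsilon\nabla\ell,\qquad-\Delta g\leqslant\varepsilon\Delta\ell.
\]
Now \eqref{eqG} and Lemma~\ref{lemGrowth} give $\kappa\leqslant C(32\varepsilon^2+4nm\varepsilon)$, which is false for small $\varepsilon$.
\end{proof}

It remains to compare $z$ with a power of $u$.

\begin{proof}[Proof of Theorem~\ref{thmPointwise} completed]
Let $p=(q-1)/2>0$. After squaring, the last condition in \eqref{eqConditions} gives $q(q-6\alpha)\geqslant\delta(1+8\kappa)$, that is,
\begin{equation}\label{eqP}
p(p+1-3\alpha)\geqslant\alpha+2\kappa\delta.
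\end{equation}
This forces $p\geqslant2\kappa$. Indeed, otherwise $p<2\kappa\leqslant2\alpha\leqslant1$, and the left-hand side would be $p(p-\alpha)+p\delta<\alpha+2\kappa\delta$.

Put $b=\beta u^{-p}$. The chain rule, the relation $\Delta u=z+\alpha A$, and \eqref{eqP} give
\[
Lb=\big[p(p+1-3\alpha)-\alpha-2\kappa\delta\big]Ab-pbz\geqslant-pbz.
\]
The second condition in \eqref{eqConditions} says that $\beta^{-2}\geqslant p-\kappa$. Since $-u\Delta^2u\geqslant u^{-2p}=\beta^{-2}b^2$, Lemma~\ref{lemBochner} gives
\[
-Lz\geqslant(p-\kappa)b^2+\kappa z^2.
\]
Adding the last two displayed inequalities, we see that $w=b-z\in C^2(\R^n)$ satisfies
\begin{equation}\label{eqLw}
Lw\geqslant(p-\kappa)b^2-pbz+\kappa z^2=\kappa w^2+(p-2\kappa)bw.
\end{equation}
Thus $Lw\geqslant\kappa w^2$ wherever $w>0$. By Lemma~\ref{lemMax} we have $w\leqslant0$ in $\R^n$, which is \eqref{eqPointwise}.
\end{proof}

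\begin{proof}[Proof of Corollary~\ref{corGradient}]
Take $\alpha=1/2$ and $w=-z$. Lemma~\ref{lemBochner} gives $Lw\geqslant\kappa w^2$, so $z\geqslant0$ by Lemma~\ref{lemMax}.
\end{proof}

\end{document}
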